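\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm, fullpage}
\usepackage{amsmath, amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{nota*}{Notation}

\numberwithin{equation}{prop}

\newcommand{\riso}{\overset{\sim}{\longrightarrow}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}_t}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
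\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title{A short proof of the Hard Lefschetz Theorem in $p$-adic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We deduce the relative Hard Lefschetz Theorem for pure arithmetic $\D$-modules
from the purity of intermediate extensions, in one step, by contracting the zero
section of $\OO(-1)^{\oplus r}$.
\end{abstract}

\tableofcontents

\section*{Introduction}

The aim of this paper is to give a short proof of the following theorem of Caro
\cite{Car}. If $f\colon X\to Y$ is projective, $\E$ is an $\iota$-pure
arithmetic $\D$-module on $X$ and $\eta$ is the class of a relative hyperplane,
then $\eta^r$ induces an isomorphism $\HH^{-r}f_+\E\riso\HH^{r}f_+\E(r)$ for
every $r\geq1$. Caro transposes the $\ell$-adic proof of \cite[5.4.10]{BBD}, as
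presented in \cite[IV.4.1]{KW}. That proof develops the theory of objects which
are constant along a $\PP^d$-fibration and applies it to the Radon transform. It
settles the case $r=1$ by semi-simplicity and duality, and the other cases by weak
Lefschetz and induction. The recent $\ell$-adic proof of Wen \cite{Wen} obtains
semi-simplicity in a new way, without Gabber's purity theorem, but then reaches
Hard Lefschetz by the same universal hyperplane argument.

None of these steps is needed here. Up to sign, $\eta^r$ is the Euler class of the
bundle $\OO(-1)^{\oplus r}$ on $X$. The zero section of this bundle can be
contracted onto $Y$, and a comparison of weights along the image of the zero
section shows at once that the Euler class induces an isomorphism. Besides the six
operations and Poincar\'e duality, the only ingredient is the main theorem of
Abe and Caro \cite{AC1}. It is also the basis of Caro's proof, since the
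semi-simplicity theorem used there is one of its applications.

The comparison of weights is not new in substance. It is a form of the local purity
theorem of Deligne and Gabber (see the account in \cite{ELY}). The morphism to
which it applies is the analogue of the intersection form which, by de Cataldo and
Migliorini \cite{dCM1}, governs the decomposition theorem. The relation between
the Lefschetz operator and the vertex of the ordinary affine cone, which is our
case $r=1$, is classical (see the survey \cite{dCM2}). That the top Chern class of
an ample bundle of rank $r$ behaves like $\eta^r$ goes back to Bloch and Gieseker
\cite{BG}, who derived this from Hard Lefschetz. To our knowledge, what is new is
the use of the contraction of $\OO(-1)^{\oplus r}$ to prove Hard Lefschetz itself
for each $r$ directly.

The paper has two chapters. The first one contains the argument on weights, for an
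arbitrary contraction. In the second one, we construct the contraction of
$\OO(-1)^{\oplus r}$, identify its Euler class and obtain the theorem.

\bigskip

Throughout, $\V$ is a complete discrete valuation ring of mixed characteristic
$(0,p)$, with fraction field $K$ and finite residue field $k$. A lifting of the
Frobenius of $k$ and an isomorphism
$\iota\colon\overline{\mathbb{Q}}_p\cong\mathbb{C}$ are fixed. This is the setting
in which $\iota$-purity is defined (situation (B) of \cite{AC1}). All varieties
are realizable $k$-varieties, and ``pure'' means ``$\iota$-pure''.

\begin{nota*}
For a variety $X$, we abbreviate to $D(X)$ the category
$D^{\mathrm b}_{\mathrm{hol}}(X/K)$ of \cite[1.1]{Abe}. The objects of its heart
$\Hol(X/K)$ are called modules; they have finite length \cite[1.5]{AC2}. The
cohomology functors are written $\HH^n$, the unit of $\otimes$ is $K_X$, and
$a_X\colon X\to\Spec k$ is the structural morphism. The prefix $F\text{-}$
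indicates objects with a Frobenius structure and morphisms commuting with it. On
$D(X)$ the Tate twist is the identity. We call two morphisms \emph{isomorphic} if
they differ by an isomorphism of their sources and an isomorphism of their targets.

We use the following standard properties, all compatible with Frobenius (see
\cite[\S1]{AC1} and \cite[1.1.3]{Abe}).
\begin{enumerate}
\item[(P1)] The pairs $(f^+,f_+)$ and $(f_!,f^!)$ are adjoint, $f^+$ is monoidal,
and $f_!=f_+$ for $f$ proper. The functor $f_!$ satisfies base change and the
projection formula.
\item[(P2)] For a closed immersion $i$ with open complement $j$, there are exact
triangles
\[
j_!j^+\to\id\to i_+i^+\xrightarrow{+1},\qquad
i_+i^!\to\id\to j_+j^+\xrightarrow{+1}.
\]
The functor $i_+$ is fully faithful, and $i^+j_!=0$, $i^!j_+=0$. The functors
$i_+$ and $j^+=j^!$ are t-exact. Hence $i^+$, $j_!$ are right t-exact and $i^!$,
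$j_+$ are left t-exact.
\item[(P3)] If $\pi$ is smooth of relative dimension $r$, then $\pi^+[r]$ is
t-exact and $\pi^!\cong\pi^+[2r](r)$ (Poincar\'e duality, \cite[1.5.13]{Abe}).
\item[(P4)] The affine space has the usual cohomology:
$a_{\A^n+}K_{\A^n}\cong K$ and $a_{\A^n!}K_{\A^n}\cong K[-2n](-n)$.
\end{enumerate}
\end{nota*}

\section{Pure modules and contractions}

\begin{empt}[Weights]\label{weights}
An $F$-complex is pure of weight $w$ if it is $\iota$-mixed of weight $\leq w$ and
of weight $\geq w$. The shift $[n]$ adds $n$ to the weights and the twist $(n)$
subtracts $2n$. Over $\Spec k$, an $F$-complex has weight $\geq w$ when, for all
$n$, the eigenvalues of Frobenius on its $n$-th cohomology have $\iota$-weight
$\geq w+n$. For an open immersion $j$ and a module $\M$, the intermediate extension
$j_{!+}\M$ is the image of $\HH^0j_!\M\to\HH^0j_+\M$; it satisfies
$j^+j_{!+}\M=\M$. The Main Theorem of \cite{AC1} gives the following.
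\begin{enumerate}
\item[(W1)] The functors $f_!$, $f^+$ preserve weights $\leq w$, and $f_+$, $f^!$
preserve weights $\geq w$. The duality $\DD$ exchanges weights $\leq w$ and
$\geq-w$. The product $\FF\,\widetilde\otimes\,\G=\DD(\DD\FF\otimes\DD\G)$ sends
weights $(\geq w,\geq w')$ to weights $\geq w+w'$.
\item[(W2)] If $\M$ is a pure module of weight $w$, then so is $j_{!+}\M$.
\end{enumerate}
\end{empt}

The next lemma is the usual consequence of (W1); compare \cite[5.1.15]{BBD}.

\begin{lemm}\label{vanishing}
Let $\FF,\G\in F\text{-}D(Y)$ be of weight $\leq w$ and $\geq w+1$ respectively.
Then every morphism $\FF\to\G$ of $F\text{-}D(Y)$ is zero.
\end{lemm}

\begin{proof}
By \cite[1.1.3, 1.1.4]{Abe}, we have
$\Hom_{D(Y)}(\FF,\G)=\HH^0a_{Y+}(\DD\FF\,\widetilde\otimes\,\G)$. This space has
weights $\geq1$ by (W1), so Frobenius fixes no nonzero vector in it.
\end{proof}

\begin{empt}\label{def-alpha}
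Let $i\colon Y\hookrightarrow W$ be a closed immersion with open complement $j$,
and let $\NN\in(F\text{-})D(W)$. We denote by
\[
\alpha_\NN\colon i^!\NN\to i^+\NN
\]
the morphism such that $i_+(\alpha_\NN)$ is the composite
$i_+i^!\NN\to\NN\to i_+i^+\NN$. Applying $i^+$ to the second triangle of (P2), we
get the exact triangle
\begin{equation}\label{triangle}
i^!\NN\xrightarrow{\ \alpha_\NN\ }i^+\NN\xrightarrow{\ \beta_\NN\ }i^+j_+j^+\NN
\xrightarrow{\ \gamma_\NN\ }i^!\NN[1].
\end{equation}
Its third term depends only on $j^+\NN$.
\end{empt}

\begin{prop}\label{local}
With the notation of \ref{def-alpha}, let $\NN\in F\text{-}D(W)$ be a pure complex
such that $j^+\NN$ is a module. Then
$\HH^0(\alpha_\NN)\colon\HH^0i^!\NN\to\HH^0i^+\NN$ is an isomorphism.
\end{prop}

\begin{proof}
Let $w$ be the weight of $\NN$. Put $\M:=j^+\NN$, $\I:=j_{!+}\M$ and
$\CC:=i^+j_+\M$. Since $j^+=j^!$, the module $\M$ is pure of weight $w$, and by
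(W2) so is $\I$. We compare the triangles \eqref{triangle} of $\NN$ and of $\I$,
which have the same third term $\CC$.

a) The functor $\HH^0i^+$ is right exact on modules, $\I$ is a quotient of
$\HH^0j_!\M$, and $\HH^0i^+\HH^0j_!\M=\HH^0i^+j_!\M=0$. Hence $\HH^0i^+\I=0$.
Dually, $\HH^0i^!\I=0$. By the long exact sequence of the triangle of $\I$, it
follows that $\HH^0(\gamma_\I)$ is injective and $\HH^{-1}(\beta_\I)$ is
surjective.

b) By (W1), each of the two composites
\[
i^+\NN\xrightarrow{\ \beta_\NN\ }\CC\xrightarrow{\ \gamma_\I\ }i^!\I[1],
\qquad
i^+\I\xrightarrow{\ \beta_\I\ }\CC\xrightarrow{\ \gamma_\NN\ }i^!\NN[1]
\]
goes from a complex of weight $\leq w$ to a complex of weight $\geq w+1$. Both
vanish by Lemma \ref{vanishing}. With a), this gives $\HH^0(\beta_\NN)=0$ and
$\HH^{-1}(\gamma_\NN)=0$. These are the outer arrows of the exact sequence
\[
\HH^{-1}\CC\longrightarrow\HH^0i^!\NN\xrightarrow{\ \HH^0(\alpha_\NN)\ }
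\HH^0i^+\NN\longrightarrow\HH^0\CC ,
\]
so the middle arrow is an isomorphism.
\end{proof}

\begin{coro}\label{contraction}
Consider a cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{
X\ar@{^{(}->}[r]^-{z}\ar[d]_-{f}&V\ar[d]^-{b}\\
Y\ar@{^{(}->}[r]^-{i}&W
}}
\end{equation}
in which $i$ is a closed immersion, $b$ is proper, and the restriction
$b'\colon V\setminus X\to W\setminus Y$ of $b$ is a closed immersion. Let
$\G\in F\text{-}\Hol(V/K)$ be pure. Then
$\HH^0f_+(\alpha_\G)\colon\HH^0f_+z^!\G\to\HH^0f_+z^+\G$ is an isomorphism.
\end{coro}

\begin{proof}
Let $j$ and $j'$ be the open complements of $i$ and $z$. The complex
$\NN:=b_+\G=b_!\G$ is pure by (W1), and $j^+\NN=b'_+j'^+\G$ is a module by (P2).
So Proposition \ref{local} applies to $\NN$, and it remains to identify
$\alpha_\NN$ with $f_+(\alpha_\G)$.

Applying $b_+$ to $z_+z^!\G\to\G\to z_+z^+\G$, we obtain morphisms
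\[
i_+f_+z^!\G\longrightarrow\NN\longrightarrow i_+f_+z^+\G
\]
with composite $i_+f_+(\alpha_\G)$. A cone of the first is
$b_+j'_+j'^+\G=j_+b'_+j'^+\G$, which is killed by $i^!$. A cone of the second is
$b_!j'_!j'^+\G[1]=j_!b'_!j'^+\G[1]$, which is killed by $i^+$. Hence they induce by
adjunction isomorphisms $f_+z^!\G\riso i^!\NN$ and $i^+\NN\riso f_+z^+\G$, under
which $\alpha_\NN$ becomes $f_+(\alpha_\G)$.
\end{proof}

\section{The contraction of \texorpdfstring{$\OO(-1)^{\oplus r}$}{O(-1)r}
and the Hard Lefschetz Theorem}

Let $f\colon X\to Y$ be a projective morphism. We fix a closed $Y$-immersion
$X\hookrightarrow P\times Y$, where $P:=\PP^d_k$, and write $g\colon X\to P$ for
its first component.

\begin{empt}\label{chern}
Let $u\colon H\hookrightarrow P$ be a hyperplane. Poincar\'e duality for $H$ and
$P$ gives an isomorphism $u^+K_P\riso u^!K_P[2](1)$. The class of $H$ is the
composite
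\begin{equation}\label{def-h}
h\colon K_P\longrightarrow u_+u^+K_P\riso u_+u^!K_P[2](1)\longrightarrow K_P[2](1).
\end{equation}
For $\E\in(F\text{-})D(X)$, the \emph{Chern class of a relative hyperplane}
attached to our immersion is, as in \cite[\S2]{Car},
\[
\eta:=\id_\E\otimes g^+(h)\colon\E\to\E[2](1).
\]
Its $r$-th iterate is $\eta^r=\id_\E\otimes g^+(h^r)\colon\E\to\E[2r](r)$.
\end{empt}

\begin{lemm}\label{cohomologyP}
For every $r\geq0$, the $K$-vector space $\Hom_{D(P)}(K_P,K_P[2r])$ is spanned by
$h^r$.
\end{lemm}

\begin{proof}
This space is $H^{2r}(P):=\HH^{2r}a_{P+}K_P$. We have $H^0(P)=K$, since $P$ is
smooth and geometrically connected. So it suffices to see that
$h\colon H^{2n}(P)\to H^{2n+2}(P)$ is onto for all $n\geq0$. Apply
$\HH^{2n}a_{P+}$ to \eqref{def-h}. As $P\setminus H=\A^d$, the triangles of (P2)
show that the cokernel of the first arrow embeds in
$\HH^{2n+1}a_{\A^d!}K_{\A^d}$, and that the cokernel of the last arrow embeds in
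$\HH^{2n+2}a_{\A^d+}K_{\A^d}$. Both spaces are zero by (P4).
\end{proof}

\begin{empt}\label{bundle}
Fix $r\geq1$. We view the points of $P$ as lines $L\subset\A^{d+1}$ and put
\[
A:=(\A^{d+1})^r,\qquad
V_0:=\{(L,v_1,\dots,v_r)\in P\times A\ :\ v_1,\dots,v_r\in L\}.
\]
The projection $\pi_0\colon V_0\to P$ is the vector bundle $\OO(-1)^{\oplus r}$;
let $z_0$ be its zero section. Let $\pi\colon V\to X$ be the pull-back of this
bundle by $g$, with zero section $z$ and projection $g'\colon V\to V_0$. Put
$W:=Y\times A$, let $i\colon Y\hookrightarrow W$ be given by the origin of $A$, and
define
\[
b\colon V\to W,\qquad(x,v_1,\dots,v_r)\mapsto(f(x),v_1,\dots,v_r).
\]
These data satisfy the hypotheses of Corollary \ref{contraction}. Indeed, $V$ is
closed in $P\times W$ and $b$ is the projection, so $b$ is proper. The inverse
image of $i(Y)$ is the zero section. Finally, over the open subset of $W$ where
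$v_m\neq0$, the variety $V$ is a closed subvariety of the graph of the morphism
$L=[v_m]$, so $b$ is a closed immersion there.
\end{empt}

The following lemma computes the Euler class of $V$. We need it only up to a scalar
and without Frobenius structures.

\begin{lemm}\label{euler}
With the notation of \ref{bundle}, there exists $c\in K$ such that, for every
$\E\in D(X)$, the morphism $\alpha_{\pi^+\E}\colon z^!\pi^+\E\to z^+\pi^+\E$ is
isomorphic in $D(X)$ to $c\,\eta^r\colon\E[-2r]\to\E$.
\end{lemm}

\begin{proof}
Apply $\pi_!$ to $z_+z^!\pi^+\E\to\pi^+\E\to z_+z^+\pi^+\E$. Since
$\pi\circ z=\id$, this factors $\alpha_{\pi^+\E}$ as
\[
z^!\pi^+\E\xrightarrow{\ \lambda\ }\pi_!\pi^+\E\xrightarrow{\ \mu\ }z^+\pi^+\E=\E .
\]
We write $\lambda_0$, $\mu_0$ for the same morphisms attached to the bundle $\pi_0$
and to $K_P$.

a) \emph{The morphism $\lambda$ is an isomorphism, and its source is isomorphic to
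$\E[-2r]$.} By (P3), up to the shift $[2r]$, the morphism $\lambda$ is the
adjunction morphism $\E=\pi_!z_!z^!\pi^!\E\to\pi_!\pi^!\E$. The adjunction morphism
$\pi_!\pi^!\E\to\E$ is a retraction of it, so each $\HH^n(\lambda)$ is injective.
Over an open subset of $X$ where the bundle is trivial, (P3), the projection
formula, base change and (P4) give $\pi_!\pi^!\E\cong\E$. There $\HH^n(\lambda)$ is
an injection between isomorphic modules of finite length, hence an isomorphism.
Such open subsets cover $X$, which proves the claim.

b) \emph{The morphism $\mu$ is isomorphic to $\id_\E\otimes g^+(\mu_0)$.} The
projection formula and base change give an isomorphism
\[
\pi_!(\pi^+\E\otimes g'^+\FF)\cong\E\otimes g^+\pi_{0!}\FF,
\]
functorial in $\FF\in D(V_0)$. We apply it to the adjunction morphism
$\rho\colon K_{V_0}\to z_{0+}z_0^+K_{V_0}$. On the right we get
$\id_\E\otimes g^+(\mu_0)$. On the left, $\id_{\pi^+\E}\otimes g'^+(\rho)$ has
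source $\pi^+\E$, its target vanishes outside the zero section, and its image under
$z^+$ is an isomorphism. It is therefore isomorphic to the adjunction morphism
$\pi^+\E\to z_+z^+\pi^+\E$, whose image under $\pi_!$ is $\mu$.

c) Step a) applies equally to $\lambda_0$. Hence $\mu_0$ is isomorphic to a
morphism $K_P[-2r]\to K_P$, which by Lemma \ref{cohomologyP} is $c\,h^r$ for some
$c\in K$. By a) and b), $\alpha_{\pi^+\E}$ is then isomorphic to
$\id_\E\otimes g^+(c\,h^r)=c\,\eta^r$.
\end{proof}

\begin{theo}[Hard Lefschetz Theorem]\label{HLT}
Let $f\colon X\to Y$ be a projective morphism of realizable varieties, let
$\E\in F\text{-}\Hol(X/K)$ be $\iota$-pure, and let $\eta\colon\E\to\E[2](1)$ be a
Chern class of a relative hyperplane for $f$ (see \ref{chern}). Then, for every
integer $r\geq1$, the morphism
\[
\HH^{-r}f_+(\eta^r)\colon\HH^{-r}f_+(\E)\longrightarrow\HH^{r}f_+(\E)(r)
\]
is an isomorphism of $F\text{-}\Hol(Y/K)$.
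\end{theo}

\begin{proof}
We use the construction \ref{bundle} for the integer $r$ and for the immersion
which defines $\eta$. Let $w$ be the weight of $\E$.

1. By (P3), $\G:=\pi^+\E[r]\cong\pi^!\E[-r](-r)$ is a module. By (W1), the first
expression has weight $\leq w+r$ and the second has weight $\geq w+r$. So $\G$ is
pure, and $\HH^0f_+(\alpha_\G)$ is an isomorphism by Corollary \ref{contraction}.

2. We now forget the Frobenius structures. By Lemma \ref{euler}, $\alpha_\G$ is
isomorphic to $c\,\eta^r\colon\E[-r]\to\E[r]$. Thus $c\cdot\HH^{-r}f_+(\eta^r)$ is
an isomorphism of $\Hol(Y/K)$. Then so is $\HH^{-r}f_+(\eta^r)$: this is clear if
$c\neq0$, and if $c=0$ its source and target are both zero. Since it commutes with
Frobenius, it is an isomorphism of $F\text{-}\Hol(Y/K)$.
\end{proof}

\begin{rem}
The argument is not specific to $p$-adic coefficients. For pure $\ell$-adic
perverse sheaves over a finite field, (W1) is \cite[5.1.14]{BBD} and (W2) is
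Gabber's purity theorem \cite[5.3.2]{BBD}. The conclusion of Lemma \ref{vanishing}
holds after extending scalars to $\overline{k}$ \cite[5.1.15]{BBD}, which is enough
for Proposition \ref{local}. With Lemmas \ref{cohomologyP} and \ref{euler} read
over $\overline{k}$, the same text proves \cite[5.4.10]{BBD} for the class of a
relative hyperplane.
\end{rem}

\end{document}
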